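\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\git}{/\!/}
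\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Diff}{Diff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable Multiplicities in Branching Laws\\ and Finite W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a primitive ideal $I\subset\cU(\fg)$ and a connected reductive subgroup $H$ we attach a finite dimensional algebra $\cE$.
It is built from a finite W-algebra and the stabilizer of a generic closed $H$-orbit in the associated variety of $I$.
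In the case of bounded multiplicities, we prove that the dimensions of the irreducible $\cE$-modules are exactly the generic dimensions of the irreducible modules of $(\cU(\fg)/I)^H$, and that they bound all the other dimensions.

For an arbitrary irreducible Harish-Chandra module and a compact subgroup, this gives a stability theorem, the exact value of the largest multiplicity, and a criterion for multiplicity-freeness.
For a non-compact subgroup, the generic multiplicities are sums of the same numbers, also in the continuous spectrum.
These numbers do not depend on the real forms.
\end{abstract}

\section{Introduction}

Let $G_\RR$ be a connected real semisimple Lie group with finite center, and let $H_\RR$ be a closed connected subgroup.
We write $\fg\supset\fh$ for the complexified Lie algebras and $G$ for the adjoint group of $\fg$.
We assume that $\fh$ is the Lie algebra of a connected reductive algebraic subgroup $H\subset G$.
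Let $\pi$ be an irreducible representation of $G_\RR$ with annihilator $I\subset\cU(\fg)$.
The associated variety $X$ of $I$ is the closure of a nilpotent orbit $\OO$.
We ask which numbers occur as multiplicities in $\pi|_{H_\RR}$ when the multiplicities are bounded.

M.~Kitagawa \cite{Ki13}, extending work of F.~Sat\=o \cite{Sa93}, answered this for two families.
They are the unitary highest weight modules restricted to a maximal compact subgroup, and the holomorphic discrete series restricted along holomorphic symmetric pairs.
In both cases the multiplicities increase to stable values, and these are the multiplicities of a stabilizer in a finite dimensional fiber.
It follows that the sufficient condition for multiplicity-freeness in T.~Kobayashi's propagation theorem \cite{Ko13} is also necessary there.
The proof uses the commutative algebra $S(\mathfrak{p}_-)$ acting on $\pi$, which has no counterpart for a general representation.

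For general $\pi$ it is known when the multiplicities are bounded.
We say that $H$ is \textit{coisotropic} if $\CC[X]^H$ is Poisson commutative; equivalently, generic $H$-orbits in $\OO$ are coisotropic \cite{Lo09,Ki21}.
This condition is equivalent to boundedness, by A.~Petukhov \cite{Pe17} for compact $H_\RR$ and by Kitagawa \cite{Ki21} in general.
The largest multiplicity equals the PI degree of $(\cU(\fg)/I)^H$ for compact $H_\RR$, by I.~Penkov and V.~Serganova \cite{PS12}, and it is comparable to the PI degree in general \cite{Ki21}.
These results do not compute the PI degree, and so they do not decide multiplicity-freeness.

We first state our answer for compact $H_\RR$.
Let $x$ be a generic point of $\OO$ and put $L=H_x$.
By I.~Losev \cite{Lo11}, $I$ corresponds to finitely many irreducible finite dimensional modules $E_1,\dots,E_d$ of the finite W-algebra at $x$.
Write
\begin{equation}\label{eq:intro}
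\cE=\Bigl(\bigoplus_{i=1}^d\End E_i\Bigr)^{L}\simeq\bigoplus_\sigma M_{n_\sigma}(\CC).
\end{equation}
If $d=1$, the $n_\sigma$ are the multiplicities in the projective representation of $L$ on $E_1$.
We call them the \textit{stable multiplicities}.

\begin{theorem}\label{thm:intro1}
Let $\pi$ be an irreducible Harish-Chandra module and let $H_\RR$ be compact.
If $H$ is coisotropic, then the multiplicities of the generic $H_\RR$-types of $\pi$ are exactly the numbers $n_\sigma$, and the largest of all multiplicities is $\max_\sigma n_\sigma$.
The restriction $\pi|_{H_\RR}$ is multiplicity-free if and only if $H$ is coisotropic and $\cE$ is commutative.
\end{theorem}

The word `generic' is made precise in Theorem \ref{thm:compact}.
Theorem \ref{thm:isotropy} gives a second description, by the isotropy representation of $\pi$, in the form used in \cite{Ki13}.

Theorem \ref{thm:intro1} comes from an algebraic theorem that holds for every primitive ideal and every $H$.
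In general the $H$-orbits in $\OO$ are not closed, and we take $x$ in a generic \emph{closed} $H$-orbit in $X$.
The centralizer in $\fh$ of the projection of $x$ is then a Levi subalgebra $\fm=\fl\oplus\fa$ with $\fa$ central.
In Definition \ref{def:E} we form an algebra $\cD$, the tensor product of a Weyl algebra and a quotient of the W-algebra at $x$, with a homomorphism $\cU(\fl)\to\cD$.
We put $\cE=\cD^L$; for compact $H_\RR$ this is (\ref{eq:intro}).
An irreducible $\cE$-module $\sigma$ has a dimension $n_\sigma$ and an infinitesimal character $\lambda_\sigma$ for $\fl$.
Let $\Sigma_\sigma$ be the set of infinitesimal characters of $\fh$ represented by $\lambda_\sigma+\fa^*$, and let $\Sigma=\bigcup_\sigma\Sigma_\sigma$.
We write $\cZ(\fh)$ for the center of $\cU(\fh)$.

\begin{theorem}\label{thm:intro2}
Let $I$ be a primitive ideal of $\cU(\fg)$ and put $\cA=\cU(\fg)/I$.
\begin{enumerate}[i)]
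\item $\cE$ is finite dimensional, and $\Sigma$ is the zero set of $I\cap\cZ(\fh)$.
\item Suppose that $H$ is coisotropic.
There is a closed subset $\Sigma'\subset\Sigma$ of smaller dimension with the following properties.
If $F$ is an irreducible $\cA^H$-module on which $\cZ(\fh)$ acts by $\chi$, then for some $\sigma$
\[
\chi\in\Sigma_\sigma,\qquad \dim F\le n_\sigma,\qquad\text{and}\quad \dim F=n_\sigma\ \text{ if }\chi\notin\Sigma'.
\]
Every pair $(\sigma,\chi)$ with $\chi\in\Sigma_\sigma\setminus\Sigma'$ occurs.
The PI degree of $\cA^H$ is $\max_\sigma n_\sigma$.
\item $\cA^H$ is commutative if and only if $H$ is coisotropic and $\cE$ is commutative.
\end{enumerate}
\end{theorem}

Kitagawa \cite{Ki24} proved that the zero set in i) is a union of affine subspaces modulo the Weyl group; part i) identifies these subspaces.

The proof has two steps.
Losev's decomposition theorem \cite{Lo10,Lo11} writes the completion of $\cA$ at $x$ as a Weyl algebra tensored with a quotient of the W-algebra.
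We first change this decomposition so that $\fh$ acts by explicit formulas, and read off its centralizer.
We then show that $\cA^H$ is dense in this centralizer, because the orbit of $x$ is closed.
The method is a quantum form of the slice theorems of Luna \cite{Lu73} and Losev \cite{Lo06}; quantum slices of a similar kind are used for quiver varieties in \cite{BL21}.

In Section \ref{sec:real} we turn to a question of \cite[Section 6.1]{Ki13}: how much of a branching law is shared by subgroups with conjugate complexifications?
The numbers $n_\sigma$ and the sets $\Sigma_\sigma$ are shared by construction.
They govern the branching law for every real form in the following way.

\begin{theorem}\label{thm:intro3}
Let $\pi$ be irreducible and unitary, and suppose that the multiplicity function $m(\tau)$ of $\pi|_{H_\RR}$ is essentially bounded.
Then for almost every $\tau$ the infinitesimal character $\chi_\tau$ lies in $\Sigma$, and if $\chi_\tau\notin\Sigma'$ then
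\[
m(\tau)=\sum_{\sigma:\ \chi_\tau\in\Sigma_\sigma}k_\sigma(\tau)\,n_\sigma
\]
with integers $k_\sigma(\tau)\ge0$.
Moreover $\operatorname{ess\,sup}m\ge\max_\sigma n_\sigma$.
\end{theorem}

Thus the condition that all $n_\sigma$ equal $1$ is necessary for multiplicity-freeness, for every irreducible unitary representation and every reductive subgroup as above.
For non-compact $H_\RR$ it is not sufficient.
The coefficients $k_\sigma(\tau)$ do depend on the real form (Remark \ref{rem:limits}), and we do not determine them.

\section{Preliminaries: Generic closed orbits}

Until the end of Section \ref{sec:stability}, $I$ is any primitive ideal of $\cU(\fg)$, $X=\overline{\OO}$ is its associated variety, and $\cA=\cU(\fg)/I$.
The Killing form $(\,,\,)$ is non-degenerate on the Lie algebra of every reductive subgroup of $G$, and we use it to identify such a Lie algebra with its dual.
Let $\mu:\fg\to\fh$ be the orthogonal projection.

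\begin{lemma}\label{lem:Xc}
Let $X_c$ be the closure of the union of the closed $H$-orbits in $X$.
Then $X_c$ is irreducible, and the generic fibers of $X_c\to X\git H$ are single closed orbits.
\end{lemma}

\begin{proof}
Choose a minimal closed $H$-stable subset $X'$ that maps onto $X\git H$.
It contains the closed orbit of every fiber.
Closed $H$-stable sets have closed images and $H$ is connected, so $X'$ is irreducible.
The orbits of non-maximal dimension in $X'$ form a proper closed subset, and by minimality its image is a proper closed subset of $X\git H$.
Over the complement all orbits in $X'$ have the same dimension, so they are closed.
Hence $X'=X_c$.
\end{proof}

For $x\in X_c$ we put $L=H_x$, $\eta=\mu(x)$ and $M=H_\eta$.
The tangent space $T=[\fg,x]\simeq\fg/\fg_x$ of $Gx$ has the symplectic form $\omega(\bar\xi,\bar\zeta)=(x,[\xi,\zeta])$, where the bar denotes the image in $T$.

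\begin{proposition}\label{prop:geometry}
The following hold for all $x$ in a dense open subset of $X_c$.
\begin{enumerate}[i)]
\item $Hx$ is closed and $L$ is reductive.
\item $\eta$ is semisimple, and $\fm=\fl\oplus\fa$ with $\fa$ central in $\fm$.
\item There is an orthogonal decomposition into symplectic $L$-modules
\[
T=V_1\oplus(\fa\oplus\fa^*)\oplus V_0\oplus V_+,
\]
where $V_1$ is the image of $\fh\cap\fm^\perp$ and $\bar\fh=V_1\oplus\fa$.
The $\omega$-orthogonal of $\bar\fh$ is $\fa\oplus V_0\oplus V_+$.
The group $L$ acts trivially on $\fa$ and $V_0$, and $V_+^L=0$.
Moreover $\dim X\git H=\dim\fa+\dim V_0$.
\item $V_0=0$ if and only if $H$ is coisotropic.
\item If $X_c=X$, then $x\in\OO$ and $V_+=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X_c\to X\git H$ is a smooth map of smooth varieties near $x$, with fiber the closed orbit $Hx$.
Matsushima's criterion gives i).
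As $X$ has finitely many $G$-orbits, we may also assume that $X_c$ lies in $Gx$ near $x$.

Put $N=T/\bar\fh$.
It contains $T_xX_c/\bar\fh$, a trivial $L$-module of dimension $\dim X\git H$.
On the other hand, Luna's slice theorem \cite{Lu73} at the smooth point $x$ of $\overline{Gx}$ gives
$\dim N\git L=\dim\overline{Gx}\git H\le\dim X\git H$.
Therefore
\begin{equation}\label{eq:slice}
T_xX_c/\bar\fh=N^L,\qquad \CC[N/N^L]^L=\CC .
\end{equation}

The Lie algebra $\fh$ is a finite union of sets $H\cdot(\fz'+n')$.
Here $\fz'$ is the set of elements whose centralizer is a given Levi subalgebra, and $n'$ is a nilpotent element of that subalgebra.
One of these sets contains $\mu(x)$ for generic $x$.
Take a component of the fiber product of $X_c$ and $H\times\fz'$ over $\fh$ that dominates $X_c$.
Tangent vectors of $X_c$ at a generic point lift to it.
So if $\eta=s+n$ is the Jordan decomposition and $\fz$ is the center of $\fh_s$, then $\mu(T_xX_c)\subset[\fh,\eta]+\fz$.
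Since $\mu(T)=\fh\cap\fl^\perp$, and $T^L\subset T_xX_c$ by (\ref{eq:slice}), we obtain
\begin{equation}\label{eq:fixed}
(\fh\cap\fl^\perp)^L\subset[\fh,\eta]+\fz .
\end{equation}
The element $n$ is orthogonal to the right hand side.
It is fixed by $L$, so it is orthogonal to all of $\fh\cap\fl^\perp$.
Thus $n$ is a central nilpotent element of $\fl$, and $n=0$ because $L$ is reductive.

Put $\fa=\fm\cap\fl^\perp$.
Since $\mu(\bar\fh)=[\fh,\eta]=\fh\cap\fm^\perp$, the $L$-module $\fa$ is a quotient of $N$.
It carries a non-degenerate invariant quadratic form, so it is trivial by (\ref{eq:slice}).
Now (\ref{eq:fixed}) shows $\fa\subset\fz$, which proves ii).

On $\bar\fh$ the form $\omega$ is $(\eta,[\,,\,])$.
Its radical is $\fm/\fl\simeq\fa$, and it is non-degenerate on $V_1$.
The $\omega$-orthogonal of $\bar\fh$ is isomorphic to $N^*$.
Complete reducibility and (\ref{eq:slice}) give iii).

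The differentials at $x$ of the elements of $\CC[X]^H$, restricted to $Gx$, span $(N^*)^L\simeq\fa\oplus V_0$.
So all Poisson brackets of invariants vanish at $x$ if and only if $V_0=0$.
A non-zero invariant does not vanish at a generic point of $X_c$, and iv) follows.
If $X_c=X$, then a generic $x$ lies in $\OO$, and $N=N^L$ by (\ref{eq:slice}).
This is v).
\end{proof}

\section{Preliminaries: Completions of enveloping algebras}

For a reductive Lie algebra $\fs$, let $\cU_\hbar(\fs)$ be the subalgebra of $\cU(\fs)[\hbar]$ generated by $\hbar$ and $\hbar^2\fs$.
Its quotient by $\hbar$ is $S(\fs)$.
For $y\in\fs^*$, let $\widehat\cU_y(\fs)$ be its completion at the maximal ideal generated by $\hbar$ and the elements $\hbar^2\xi-y(\xi)$.
Completion is an exact functor on finitely generated left $\cU_\hbar(\fs)$-modules \cite[Section 2.4]{Lo11}.
Commutators in these algebras are divisible by $\hbar^2$, and we put $\{a,b\}=\hbar^{-2}[a,b]$.

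For a filtered algebra $R=\bigcup_{i\ge0}R_{\le i}$ we put
\[
R^\wedge=\prod_{i\ge0}\hbar^iR_{\le i}\subset R[[\hbar]],
\]
with the product topology.
Elements of the $i$-th factor are said to have \textit{degree} $i$.
If $V$ is a vector space with an alternating form $\omega$, then $A(V)$ denotes the algebra generated by $V$ with the relations $[u,v]=\omega(u,v)$, filtered by the length of monomials.
If $\omega$ is non-degenerate and $\xi\in\mathfrak{sp}(V)$, then $q_V(\xi)\in A(V)$ is the symmetrized quadratic element with $[q_V(\xi),v]=\xi v$.

\subsection{Finite W-algebras}

Let $x\in X$, and let $Q\subset G$ be the centralizer of an $\mathfrak{sl}_2$-triple containing $x$.
The finite W-algebra $\cW$ at $x$ is a filtered algebra whose associated graded algebra is the ring of functions on the Slodowy slice \cite{Pr02}.
In particular $\cW_{\le1}=\CC$.
The group $Q$ acts on $\cW$, and the differential of this action is given by an equivariant Lie algebra homomorphism $\fq\to\cW_{\le2}$.
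The following is due to Losev \cite{Lo10}, \cite[Theorem 1.2.2, Sections 2.3 and 3.1]{Lo11}.

\begin{fact}\label{fact:losev}
There is a $Q$-equivariant isomorphism of topological $\CC[[\hbar]]$-algebras
\[
\widehat\cU_x(\fg)\simeq(A(T)\otimes\cW)^\wedge
\]
that sends $\hbar^2\xi$ to $\hbar^2(q_T(\xi)\otimes1+1\otimes\xi)$ for $\xi\in\fq$.
It maps the closure of $\cU_\hbar(\fg)\cap I[\hbar]$ onto $(A(T)\otimes I_\dagger)^\wedge$ for a $Q$-stable ideal $I_\dagger\subset\cW$.
If $x\in\OO$, then $\cW/I_\dagger=\bigoplus_{i=1}^d\End E_i$, where the $E_i$ are irreducible finite dimensional $\cW$-modules forming one $Q$-orbit.
\end{fact}

Put $\cS=\cW/I_\dagger$.
Let $\cA_\hbar$ be the image of $\cU_\hbar(\fg)$ in $\cA[\hbar]$, and let $\widehat\cA$ be its completion at $x$.
Then
\begin{equation}\label{eq:decomposition}
\widehat\cA\simeq(A(T)\otimes\cS)^\wedge .
\end{equation}
The degree one component of $\hbar^2\xi$, taken modulo $\CC\hbar$, defines an equivariant surjection $\fg\to T$.
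Comparing degree zero components of brackets, we see that it induces a symplectic automorphism of $T=\fg/\fg_x$.
Composing with the inverse of this automorphism, we may assume that
\begin{equation}\label{eq:linear}
\hbar^2\xi-(x,\xi)\in\hbar\bar\xi+\CC\hbar+(\text{degree}\ge2)\qquad(\xi\in\fg).
\end{equation}

We will use twice that a proper quotient of a prime Noetherian algebra of finite Gelfand--Kirillov dimension has smaller Gelfand--Kirillov dimension \cite[Chapter 8]{MR01}.

\begin{lemma}\label{lem:injective}
The homomorphism $\cA\to\widehat\cA[\hbar^{-1}]$ is injective.
\end{lemma}

\begin{proof}
Let $J$ be the kernel.
Since $\widehat\cA$ has no $\hbar$-torsion, $\gr J$ maps to zero in the completion of $\gr\cA$ at $x$.
So the zero set of $\gr J$ contains a neighborhood of $x$ in the irreducible variety $X$.
Hence $\cA/J$ and $\cA$ have the same Gelfand--Kirillov dimension, and $J=0$.
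\end{proof}

\subsection{Completion at a semisimple point}

Let $\eta\in\fh$ be semisimple with centralizer $M$.
Choose opposite parabolic subalgebras $\fm\oplus\fu$ and $\fm\oplus\fu^-$, and give $V_1=\fu\oplus\fu^-$ the symplectic form $(\eta,[\,,\,])$.
For an $\fm$-module $F$, put
\[
\ind F=\cU(\fh)\otimes_{\cU(\fm\oplus\fu)}(F\otimes\CC_{-\rho(\fu)}).
\]
Let $\gamma:\cZ(\fh)\to\cZ(\fm)$ be the Harish-Chandra homomorphism, which corresponds to the inclusion of the rings of Weyl group invariants.
The next lemma is a completed form of the embedding of N.~Conze \cite{Co74}.

\begin{lemma}\label{lem:conze}
There is an $M$-equivariant homomorphism $c:\cU(\fh)\to(A(V_1)\otimes\cU(\fm))[\hbar^{\pm1}]$ with the following properties.
\begin{enumerate}[i)]
\item $c(\xi)=q_{V_1}(\xi)\otimes1+1\otimes\xi$ for $\xi\in\fm$, and $c(z)=1\otimes\gamma(z)$ for $z\in\cZ(\fh)$.
\item $\Ann(\ind F)$ is the preimage of $(A(V_1)\otimes\Ann F)[\hbar^{\pm1}]$.
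\item $c$ induces an isomorphism $\widehat\cU_\eta(\fh)\simeq A(V_1)^\wedge\,\widehat\otimes\,\widehat\cU_\eta(\fm)$.
For $v\in V_1$ we have $c(\hbar^2v)\equiv\hbar v\otimes1$ modulo the square of the maximal ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie algebra $\fh$ acts on the open subset $U^-\times M$ of $H/U$ by vector fields that commute with the right translations by $M$.
In exponential coordinates on $U^-$ this gives an $M$-equivariant homomorphism $\cU(\fh)\to\Diff(\fu^-)\otimes\cU(\fm)$, where $\Diff$ denotes polynomial differential operators.
An element $\xi\in\fm$ goes to the sum of a linear vector field and $1\otimes\xi$.
We shift $\cU(\fm)$ by a character of $\fm$, so that the vector field is replaced by its symmetrization.

Let $\Delta$ be the $\Diff(\fu^-)$-module generated by the delta function $\delta$ at $0$.
The subspace $\delta\otimes F$ of $\Delta\otimes F$ is killed by $\fu$, is isomorphic to $F\otimes\CC_{-\rho(\fu)}$ as an $\fm$-module, and generates $\Delta\otimes F$ freely over $\cU(\fu^-)$.
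Thus $\Delta\otimes F\simeq\ind F$.
Since $\Delta$ is faithful, the annihilator of $\Delta\otimes F$ is $\Diff(\fu^-)\otimes\Ann F$.
The case $F=\cU(\fm)$ shows that $z$ goes to $1\otimes\gamma(z)$.

Now identify $\Diff(\fu^-)$ with $A(V_1)$, so that linear functions correspond to $\fu$ and constant vector fields to $\fu^-$.
Then multiply $\fu$ by $\hbar$ and $\fu^-$ by $\hbar^{-1}$.
This defines $c$ and proves i) and ii).

The image of $\cU_\hbar(\fh)$ lies in the algebra generated by $\hbar$, $\hbar V_1$ and $\hbar^2\fm$.
Modulo $\hbar$, and up to a linear change of the first two coordinates, $c$ is the comorphism of
\[
\fu^-\times\fu\times\fm\to\fh,\qquad (y,p,\zeta)\mapsto\operatorname{Ad}(\exp y)(\zeta+p).
\]
This map is \'etale at $(0,0,\eta)$.
Both completions are $\hbar$-adically complete and have no $\hbar$-torsion, so $c$ induces an isomorphism between them.
By equivariance under the center of $M$, the linear term of $c(\hbar^2v)$ is $\hbar gv\otimes1$ for an $M$-equivariant map $g:V_1\to V_1$.
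Constant terms of brackets show that $g$ is symplectic.
Composing $c$ with $g^{-1}$ preserves i) and ii), and gives iii).
\end{proof}

\section{Stability theorem}\label{sec:stability}

In this section we prove Theorem \ref{thm:intro2}.
Fix $x$ as in Proposition \ref{prop:geometry}.
Since $L$ is a reductive subgroup of $G_x$, we can choose the $\mathfrak{sl}_2$-triple so that $L\subset Q$.

\begin{definition}\label{def:E}
We put
\[
\cD=A(V_+)\otimes\cS,\qquad \cE=\cD^L,
\]
and we map $\fl$ to $\cD$ by $\xi\mapsto\xi_\cD=q_{V_+}(\xi)\otimes1+1\otimes\xi$.
\end{definition}

We have $\cZ(\fm)=\cZ(\fl)\otimes S(\fa)$, and the connected group $M\supset L$ acts trivially on it.
Hence $\cZ(\fl)$ maps to the center of $\cE$.
If $X_c=X$, then $\cE$ is the algebra (\ref{eq:intro}), by Proposition \ref{prop:geometry} v) and Fact \ref{fact:losev}.

\subsection{Structure of the algebra of invariants}

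The first lemma is an equivariant form of the uniqueness of quantum Darboux coordinates.

\begin{lemma}\label{lem:darboux}
Let $V\subset T$ be an $L$-stable subspace.
Let $\iota:V\to\widehat\cA$ be an $L$-equivariant linear map such that
\[
\{\iota(u),\iota(v)\}=\omega(u,v),\qquad \iota(v)\in\hbar v+\CC\hbar+(\textup{degree}\ge2).
\]
Then there is a continuous $L$-equivariant $\CC[[\hbar]]$-algebra automorphism of $\widehat\cA$ that fixes $\hbar^2\xi$ for $\xi\in\fl$ and sends $\iota(v)$ to $\hbar v$ for $v\in V$.
\end{lemma}

\begin{proof}
Symmetrization identifies $\widehat\cA$ with the space of formal power series in $\hbar T$ with coefficients in $\cS^\wedge$.
The operators $\partial_u=\{\hbar u,\cdot\}$ become derivatives with constant coefficients, and $u\mapsto\partial_u$ is injective.

Suppose that $\iota(v)=\hbar v+\alpha(v)+(\text{degree}>k)$ with $\alpha(v)$ of degree $k$.
We start with $k=1$, where $\alpha(v)\in\CC\hbar$.
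The bracket has degree $-2$, so for $k\ge2$ the degree $k-1$ component of the commutation relation is $\partial_u\alpha(v)=\partial_v\alpha(u)$.
By the Poincar\'e lemma there is an element $a$ of degree $k+1$ with $\alpha(v)=\partial_va$ for all $v\in V$.
For $k=1$ we can take such an $a$ in $\hbar^2T$.
In both cases we make $a$ invariant under $L$ by averaging.

The derivation $\{a,\cdot\}$ raises degrees by $k-1$.
For $k=1$ it has the form $\hbar\partial_w$, which is nilpotent in each degree.
So $\exp\{a,\cdot\}$ is an $L$-equivariant automorphism.
It fixes $\hbar^2\fl$ pointwise, and it sends $\iota(v)$ to $\hbar v+(\text{degree}>k)$.
We repeat this for $k=1,2,\dots$; the composition of the automorphisms converges.
\end{proof}

\begin{proposition}\label{prop:normal}
The $L$-equivariant isomorphism (\ref{eq:decomposition}) can be chosen so that the homomorphism $\cU(\fh)\to\widehat\cA[\hbar^{-1}]$ is $(\mathrm{id}\otimes\varphi)\circ c$.
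Here $\varphi:\cU(\fm)\to(A(\fa)\otimes\cD)[\hbar^{\pm1}]$ is given by
\begin{equation}\label{eq:phi}
\varphi(\xi)=\xi_\cD\quad(\xi\in\fl),\qquad
\varphi(\xi)=\hbar^{-2}(\eta,\xi)+\hbar^{-1}\bar\xi\quad(\xi\in\fa).
\end{equation}
For this choice, the algebra $\cC$ of the $L$-invariant elements of $\widehat\cA$ that commute with $\fh$ is
\begin{equation}\label{eq:C}
\cC=\bigl(A(\fa\oplus V_0)\otimes\cE\bigr)^\wedge .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:conze} we have an $L$-equivariant homomorphism
\[
A(V_1)^\wedge\,\widehat\otimes\,\widehat\cU_\eta(\fm)\simeq\widehat\cU_\eta(\fh)\to\widehat\cA .
\]
Define $\iota$ on $\bar\fh=V_1\oplus\fa$ as follows.
For $v\in V_1$ take the image of $\hbar v\otimes1$, and for $\xi\in\fa$ take the image of $1\otimes(\hbar^2\xi-(\eta,\xi))$.
These elements satisfy the commutation relations in Lemma \ref{lem:darboux}.
They have the required linear terms by Lemma \ref{lem:conze} and (\ref{eq:linear}).
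So we may assume that $\iota(v)=\hbar v$ for all $v\in\bar\fh$.

For $\xi\in\fl$, the element $1\otimes\xi=c(\xi)-q_{V_1}(\xi)\otimes1$ now maps to $(q_T(\xi)-q_{V_1}(\xi))\otimes1+1\otimes\xi$.
This is $\xi_\cD$, because $\fl$ acts trivially on $\fa\oplus\fa^*\oplus V_0$.
We have proved (\ref{eq:phi}).

The image of $\widehat\cU_\eta(\fh)$ is topologically generated by $\hbar$, $\hbar\bar\fh$ and the elements $\hbar^2\xi_\cD$.
The centralizer of $\hbar\bar\fh$ is $(A(\fa\oplus V_0\oplus V_+)\otimes\cS)^\wedge$.
Its $L$-invariants form the right hand side of (\ref{eq:C}), and they commute with every $\xi_\cD$.
\end{proof}

The next lemma passes from the formal neighborhood of $x$ back to $\cA$.

\begin{lemma}\label{lem:dense}
The image of $\cA_\hbar^H$ is dense in $\cC$.
\end{lemma}

\begin{proof}
Since $Hx$ is closed, $\cA_\hbar\to\gr\cA\to\CC[Hx]$ is surjective.
Let $\fn$ be its kernel.
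Each $\fn^k/\fn^{k+1}$ is a finitely generated $H$-equivariant $\CC[Hx]$-module, so it is the space of sections of a homogeneous vector bundle on $H/L$.
By exactness of completion, the completions $\fn_k$ of the $\fn^k$ form a decreasing filtration of $\widehat\cA$.
The quotient $\fn_k/\fn_{k+1}$ is the space of formal sections of this bundle at $x$.
Note that elements of $\fn_k$ have no components of degree less than $k$.

Let $b\in\cC\cap\fn_k$.
Its class in $\fn_k/\fn_{k+1}$ is a formal section invariant under $\fh$ and $L$.
Its value at $x$ is fixed by $L$, so it extends to a global $H$-invariant section.
The two sections agree, because an $\fh$-invariant formal section is determined by its value at $x$.
As $H$ is reductive, the global section lifts to an element $a\in(\fn^k)^H$.
Then $b-a\in\cC\cap\fn_{k+1}$, and the lemma follows by induction.
\end{proof}

\begin{theorem}\label{thm:structure}
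The algebra $\cE$ is finite dimensional.
There is an injective homomorphism
\[
\kappa:\cA^H\to\bigl(A(\fa\oplus V_0)\otimes\cE\bigr)((\hbar))
\]
with $\kappa(z)=\varphi(\gamma(z))$ for $z\in\cZ(\fh)$.
The algebras $\cA^H$ and $A(V_0)\otimes\cE$ satisfy the same polynomial identities.
Moreover
\[
I\cap\cU(\fh)=\Ann\bigl(\ind(\cD\otimes S(\fa))\bigr).
\]
\end{theorem}

\begin{proof}
The algebra $\gr\cE=(\gr\cD)^L$ is commutative and finitely generated.
By (\ref{eq:C}), $\cC/\hbar\cC$ is the completion of the connected graded algebra $S(\fa\oplus V_0)\otimes\gr\cE$.
By Proposition \ref{prop:geometry} iii), its Krull dimension is $\dim X\git H$ plus the Krull dimension of $\gr\cE$.
By Lemma \ref{lem:dense} this complete local ring contains a dense image of $(\gr\cA)^H$.
So it is a quotient of a completion of $(\gr\cA)^H$, whose Krull dimension is at most $\dim X\git H$.
Hence $\gr\cE$ has Krull dimension $0$, and $\cE$ is finite dimensional.

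The map $\kappa$ is given by Lemma \ref{lem:injective} and Proposition \ref{prop:normal}.
In characteristic $0$ it suffices to compare multilinear identities.
Since $A(\fa)=S(\fa)$ is commutative, the identities of $A(V_0)\otimes\cE$ hold in the target of $\kappa$, and hence in $\cA^H$.
Conversely, an identity of $\cA^H$ holds in $\cA_\hbar^H$.
By density it holds in $\cC$, and so in the subalgebra $A(V_0)\otimes\cE$ of $\cC[\hbar^{-1}]$.

Finally, by (\ref{eq:phi}) the kernel of $\varphi$ on $\cU(\fm)[\hbar^{\pm1}]$ is generated by the kernel of $\cU(\fl)\to\cD$.
The last formula follows from Lemma \ref{lem:conze} ii) and Lemma \ref{lem:injective}.
\end{proof}

\subsection{Dimensions of irreducible modules for generic parameters}

Let $\sigma$ be an irreducible $\cE$-module, of dimension $n_\sigma$.
The algebra $\cZ(\fl)$ acts on it by a character $\lambda_\sigma$.
We define $\Sigma_\sigma$ to be the image of $\{\lambda_\sigma\}\times\fa^*$ under the finite map $\operatorname{Spec}\cZ(\fm)\to\operatorname{Spec}\cZ(\fh)$.
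It is closed and irreducible, of dimension $r=\dim\fa$.

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
By Theorem \ref{thm:structure}, $I\cap\cZ(\fh)$ is the kernel of
\[
\cZ(\fh)\xrightarrow{\ \gamma\ }\cZ(\fl)\otimes S(\fa)\to\cE\otimes S(\fa).
\]
Its zero set is $\Sigma$, and this proves i).
If $V_0\ne0$, the Weyl algebra $A(V_0)$ satisfies no polynomial identity.
So Theorem \ref{thm:structure} and Proposition \ref{prop:geometry} iv) give iii).

Suppose that $V_0=0$.
Then $\cA^H$ has the same identities as $\cE$, so its PI degree is $\max n_\sigma$.
(As in \cite{Ki21}, the PI degree is the largest $n$ such that $M_n(\CC)$ satisfies all identities of the algebra.)
Also $\gr\cA^H$ is a finitely generated commutative algebra of Krull dimension $r$.
Hence $\cA^H$ is Noetherian, of Gelfand--Kirillov dimension $r$.

Let $\KK$ be the field $\CC(\fa^*)((\hbar))$, and regard $\kappa$ as a map to $\cE\otimes\KK$.
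We claim that its image spans $\cE\otimes\KK$ over $\KK$.
Take a basis $(e_j)$ of $\cE$ and an integer $k$ with $\hbar^ke_j\in\cC$ for all $j$.
By Lemma \ref{lem:dense} there are elements of $\cA_\hbar^H\subset\cA^H[\hbar]$ with images $\hbar^k(e_j+O(\hbar))$.
These images form a basis over $\KK$, which proves the claim.

Let $\kappa_\sigma:\cA^H\to M_{n_\sigma}(\KK)$ be the composition of $\kappa$ with $\sigma$.
Write $P_\sigma$ for its kernel and $\cB_\sigma$ for its image.
As $\cB_\sigma$ spans $M_{n_\sigma}(\KK)$, the ideal $P_\sigma$ is prime.
By (\ref{eq:phi}), the image of $\cZ(\fh)$ in $\cB_\sigma$ consists of scalars and is isomorphic to $\CC[\Sigma_\sigma]$.
So $\cB_\sigma$ has Gelfand--Kirillov dimension $r$.
The intersection of the $P_\sigma$ is nilpotent, because $\kappa$ embeds it in the radical of $\cE\otimes\KK$.

\textit{(Upper bound).}
Let $F$ be an irreducible $\cA^H$-module.
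It has countable dimension, so its endomorphisms are scalars, and $\cZ(\fh)$ acts by a character $\chi$.
Some $P_\sigma$ annihilates $F$, and then $\chi\in\Sigma_\sigma$.
The algebra $\cB_\sigma$ satisfies the standard identity of degree $2n_\sigma$, which fails in larger matrix algebras.
By the Jacobson density theorem, $\dim F\le n_\sigma$.

\textit{(Equality).}
There is a multilinear polynomial whose values on $n_\sigma\times n_\sigma$ matrices are scalars, not all zero, and which vanishes on smaller matrices \cite[Chapter 13]{MR01}.
It takes a non-zero value $t\in\KK$ on $\cB_\sigma$.
The element $t$ is algebraic over $\CC[\Sigma_\sigma]$, since $\cB_\sigma$ has Gelfand--Kirillov dimension $r$.
The constant term of an equation of least degree for $t$ is a non-zero function $f_\sigma\in\CC[\Sigma_\sigma]\cap t\cB_\sigma$.
If $P_\sigma F=0$ and $f_\sigma(\chi)\neq0$, then $t$ acts non-trivially on $F$.
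Therefore $\dim F=n_\sigma$.

\textit{(Existence).}
The algebra $\cB_\sigma$ has a filtration whose associated graded algebra is commutative and finitely generated.
By generic freeness \cite[Chapter 9]{MR01}, it becomes free over $\CC[\Sigma_\sigma]$ after inverting some non-zero function $g_\sigma$.
If $g_\sigma(\chi)\ne0$, then $\ker\chi$ generates a proper ideal of $\cB_\sigma$, so $\cB_\sigma$ has an irreducible module with character $\chi$.

We let $\Sigma'$ be the union of the zero sets of the functions $f_\sigma g_\sigma$ on the $\Sigma_\sigma$.
(It is empty if $r=0$.)
This proves ii).
\end{proof}

To apply the theorem to a given representation, we need to know that the representation involves every $\sigma$.

\begin{lemma}\label{lem:faithful}
Suppose that $H$ is coisotropic.
Let $(F_j)$ be a family of $\cA^H$-modules of bounded length whose direct sum is faithful, and fix $\sigma$.
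Then the characters $\chi\in\Sigma_\sigma\setminus\Sigma'$ of the composition factors of dimension $n_\sigma$ of the $F_j$ are Zariski dense in $\Sigma_\sigma$.
\end{lemma}

\begin{proof}
If not, some $z\in\cZ(\fh)\setminus P_\sigma$ vanishes at these characters and on $\Sigma'$.
By the preceding proof, $z$ annihilates every composition factor that is annihilated by $P_\sigma$.
Let $P$ be the product of those $P_{\sigma'}$ that differ from $P_\sigma$.
The ideal $zP$ annihilates all composition factors, so it is nilpotent and lies in $P_\sigma$.
Hence $P_{\sigma'}\subsetneq P_\sigma$ for some $\sigma'$.
This is impossible, because $\cB_{\sigma'}$ is prime Noetherian and has the same Gelfand--Kirillov dimension as $\cB_\sigma$.
\end{proof}

\section{Stability theorems for compact subgroups}

Let $K$ be the complexification of a maximal compact subgroup $K_\RR$ of $G_\RR$, and let $\pi$ be an irreducible $(\fg,K)$-module with annihilator $I$.
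In this section $H_\RR$ is a closed connected subgroup of $K_\RR$.
We replace $H$ by the complexification of $H_\RR$; this finite cover does not change $\cA^H$ or $\cE$.
Fix a Borel subgroup $B\subset H$.
We write $m_\pi(\lambda)$ for the dimension of the space of $B$-eigenvectors of weight $\lambda$ in $\pi$, and $C_H(\pi)$ for the supremum of these multiplicities.

\subsection{Description by the W-algebra}

\begin{lemma}\label{lem:real}
We have $X_c=X$. Hence $\cE$ is given by (\ref{eq:intro}).
\end{lemma}

\begin{proof}
The orbit $\OO$ meets the associated variety of $\pi$ \cite[Theorem 8.4]{Vo91}.
By the Sekiguchi correspondence \cite{Se87} it meets $\fg_\RR$, and then $\OO\cap\fg_\RR$ is Zariski dense in $X$.
Since $H_\RR$ is compact, the $H$-orbit of every point of $\fg_\RR$ is closed \cite{Bi71}.
\end{proof}

Let $L_i$ be the stabilizer in $L$ of the isomorphism class of $E_i$.
It acts projectively on $E_i$, and $\cE$ is the sum of the algebras $\End_{L_i}(E_i)$, one for each $L$-orbit of indices.
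So the $n_\sigma$ are the multiplicities in these projective representations.
The following theorem contains Theorem \ref{thm:intro1}.

\begin{theorem}\label{thm:compact}
If $H$ is not coisotropic, then $C_H(\pi)=\infty$.
If $H$ is coisotropic, then the following hold.
\begin{enumerate}[i)]
\item If $m_\pi(\lambda)\ne0$, there is a $\sigma$ such that $\lambda+\rho\in\Sigma_\sigma$ and $m_\pi(\lambda)\le n_\sigma$, with equality if $\lambda+\rho\notin\Sigma'$.
\item For each $\sigma$, the points $\lambda+\rho\in\Sigma_\sigma\setminus\Sigma'$ with $m_\pi(\lambda)=n_\sigma$ are Zariski dense in $\Sigma_\sigma$.
\item $C_H(\pi)=\max_\sigma n_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The non-zero multiplicity spaces of $\pi|_H$ are irreducible $\cA^H$-modules \cite[Theorem 4.2.1]{GW09}, and their direct sum is faithful.
If their dimensions are bounded, then $\cA^H$ satisfies a polynomial identity, so $V_0=0$ by Theorem \ref{thm:structure}.
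In the coisotropic case, i) is Theorem \ref{thm:intro2} ii), and ii) is Lemma \ref{lem:faithful}.
Together they give iii).
\end{proof}

\begin{corollary}\label{cor:one}
Suppose that $\dim E_1=1$.
If $\pi|_{H_\RR}$ has bounded multiplicities, then it is multiplicity-free.
\end{corollary}

Indeed, $\cE$ is then commutative.
The corollary applies to the minimal representations, since the Joseph ideal corresponds to a one-dimensional module of the W-algebra \cite{Pr07}.

\subsection{Description by the isotropy representation}

Let $Y$ be any irreducible component of the associated variety of $\pi$.
Suppose that $B$ has an open orbit $By$ in $Y$, and let $\Lambda^+(Y)$ be the set of highest weights in $\CC[Y]$.
Choose a $K$-stable good filtration of $\pi$.
Filter $\gr\pi$ by sufficiently many powers of the ideal of $Y$, and refine by the torsion submodules.
We obtain a finite $K$-stable filtration in which each quotient either is a torsion-free $\CC[Y]$-module or has support not containing $y$.
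Let $\cM$ be the direct sum of the quotients of the first kind.
Its fiber $\cV_y$ at $y$ is Vogan's isotropy representation \cite{Vo91}, up to semisimplification.

For a character $\lambda$ of $B$, let $n(\lambda)$ be the dimension of the $\lambda|_{B_y}$-eigenspace of $B_y$ in $\cV_y$.
The group $L_Y=\{h\in H_y: hBy\subset By\}$ is reductive \cite{BLV86}.
By \cite[Section 4.2]{Ki13}, $n(\lambda)$ is the multiplicity in $\cV_y$ of the irreducible $L_Y$-module with highest weight $\lambda|_{B_y}$, and every irreducible $L_Y$-module has a highest weight of this form.

\begin{theorem}\label{thm:isotropy}
For every $\lambda$ we have $m_\pi(\lambda)\le n(\lambda)$.
Moreover, there is a $\lambda_0\in\Lambda^+(Y)$, depending on $\lambda$, such that
\[
m_\pi(\lambda+\lambda_0+\nu)=n(\lambda)\qquad\text{for all }\nu\in\Lambda^+(Y).
\]
\end{theorem}

The upper bound follows Vogan's idea of microlocalizing an irreducible module at one point \cite[Section 4]{Vo91}.
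The lower bound is the argument of \cite{Sa93,Ki13}.

\begin{proof}
Let $(\pi_{\le i})$ be the good filtration.
Let $\widehat\pi$ be the completion at $y$ of the $\cU_\hbar(\fg)$-module $\bigoplus_i\hbar^i\pi_{\le\lfloor i/2\rfloor}$.
It has no $\hbar$-torsion, and $\widehat\pi/\hbar\widehat\pi$ is the completion of $\gr\pi$ at $y$, which is not zero.
Let $\widehat\pi^\lambda$ be the space of vectors on which both $\fb$ and $B_y$ act by $\lambda$.
Then $\widehat\pi^\lambda/\hbar\widehat\pi^\lambda$ embeds in the corresponding eigenspace of $\widehat\pi/\hbar\widehat\pi$.
On $By$ the module $\cM$ is a homogeneous vector bundle, and a formal $\fb$-eigensection is determined by its value at $y$.
So this eigenspace has dimension at most $n(\lambda)$.
As $\widehat\pi^\lambda$ is $\hbar$-adically separated, it is generated over $\CC[[\hbar]]$ by $n(\lambda)$ elements.

Choose $v\in\pi$ with non-zero image in $\widehat\pi[\hbar^{-1}]$.
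Let $v_1,\dots,v_m\in\pi$ be linearly independent $B$-eigenvectors of weight $\lambda$.
By the density theorem there are $u_j\in\cU(\fg)$ with $u_jv_i=\delta_{ij}v$.
Hence the images of the $v_i$ in $\widehat\pi^\lambda[\hbar^{-1}]$ are linearly independent over $\CC((\hbar))$, and $m\le n(\lambda)$.

The sections of $\cM$ over $By$ of weight $\lambda$ form a space of dimension $n(\lambda)$.
The functions in $\CC[Y]$ that multiply this space into $\cM$ form a non-zero $B$-stable ideal.
Take a $B$-eigenvector in this ideal, and let $\lambda_0$ be its weight.
As $\cM$ is torsion-free, the multiplicity of $\lambda+\lambda_0+\nu$ in $\cM$, and hence in $\pi$, is at least $n(\lambda)$.
Since $\lambda_0+\nu$ is trivial on $B_y$, the upper bound gives equality.
\end{proof}

Combining Theorems \ref{thm:compact} and \ref{thm:isotropy}, we obtain the following.

\begin{corollary}
The largest multiplicity of $L_Y$ in $\cV_y$ equals $C_H(\pi)=\max_\sigma n_\sigma$.
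In particular, it depends only on $I$ and $H$, and not on $\pi$ or $Y$.
The restriction $\pi|_H$ is multiplicity-free if and only if $\cV_y|_{L_Y}$ is.
\end{corollary}

\section{Branching laws and real forms}\label{sec:real}

\subsection{Motivation}

The subgroups $\mathrm{U}(n)$ and $\mathrm{GL}(n,\RR)$ of $\mathrm{Sp}(n,\RR)$ have conjugate complexifications, but only the first always gives a discrete spectrum.
So their branching laws cannot be compared parameter by parameter, as is done for holomorphic pairs in an $\epsilon$-family in \cite[Section 6]{Ki13}.
We compare instead the $\cA^H$-modules formed by the multiplicity spaces.
For unitary representations these modules were studied in \cite[Section 10]{Ki21}; we include a short construction in the bounded case.

\subsection{Non-compact subgroups}

Let $\pi$ be an irreducible unitary representation of $G_\RR$, and write
\[
\pi|_{H_\RR}\simeq\int^\oplus\tau\otimes\CC^{m(\tau)}\,d\tau ,\qquad m(\tau)\ge1 .
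\]

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
Since $m$ is essentially bounded, the commutant of $\pi(H_\RR)$ is the finite von Neumann algebra $\int^\oplus M_{m(\tau)}(\CC)\,d\tau$.
The closed densely defined operators affiliated with it are the measurable fields of matrices, and none of them is a proper extension of another \cite{MvN36}.

An element of $\cA^H$ acts on the smooth vectors of $\pi$ by a closable operator that commutes with $H_\RR$.
Its closure is affiliated with the commutant.
By the extension property, taking closures is an injective homomorphism from $\cA^H$ to the algebra of measurable matrix fields.
It sends $z\in\cZ(\fh)$ to the scalar field $\chi_\tau(z)$.
The algebra $\cA^H$ has countable dimension.
So after removing a null set, each $\CC^{m(\tau)}$ is an $\cA^H$-module on which $\cZ(\fh)$ acts by $\chi_\tau$.
The direct sum of these modules is faithful, and it remains faithful if any further null set is removed.

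It follows that $\cA^H$ satisfies a polynomial identity, so $H$ is coisotropic by Theorem \ref{thm:structure}.
Applying Theorem \ref{thm:intro2} ii) to the composition factors of $\CC^{m(\tau)}$, we obtain $\chi_\tau\in\Sigma$ and the formula for $m(\tau)$.
By Lemma \ref{lem:faithful}, for each $\sigma$ the set of $\tau$ with $\chi_\tau\in\Sigma_\sigma\setminus\Sigma'$ and $m(\tau)\ge n_\sigma$ meets the complement of every null set.
So it has positive measure, which gives the last assertion.
\end{proof}

The proof also shows that the part of the spectrum to which the formula applies is Zariski dense in $\Sigma$.
Together with Theorem \ref{thm:compact}, we obtain a form of the unitary trick.
A multiplicity is called \textit{generic} if its infinitesimal character is not in $\Sigma'$.

\begin{corollary}\label{cor:trick}
Let $(G_\RR,H_\RR)$ and $(G'_\RR,H'_\RR)$ be real forms of $(\fg,\fh)$, with $H'_\RR$ compact.
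Let $\pi$ be an irreducible unitary representation of $G_\RR$ such that $\pi|_{H_\RR}$ has bounded multiplicities.
Let $\pi'$ be an irreducible Harish-Chandra module of $G'_\RR$ with the same annihilator.
Then almost every generic multiplicity of $\pi|_{H_\RR}$ is a sum of generic multiplicities of $\pi'|_{H'_\RR}$.
If $H_\RR$ is also compact, the two restrictions have the same set of generic multiplicities.
\end{corollary}

\begin{remark}\label{rem:limits}
The formula of Theorem \ref{thm:intro3} holds for the dimension of any finite dimensional $\cA^H$-module on which $\cZ(\fh)$ acts by a character outside $\Sigma'$.
Thus it also applies to finite dimensional spaces of symmetry breaking operators.
When the multiplicity space is irreducible, as in the discretely decomposable cases of \cite{Ki25}, the sum reduces to a single $n_\sigma$.
In general it does not.
An irreducible unitary principal series representation of $\mathrm{SL}(2,\RR)$ has $\cE=\CC$ for a maximal torus $H$.
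It is multiplicity-free under $\mathrm{SO}(2)$, but has multiplicity $2$ under the group of positive diagonal matrices.
\end{remark}

\subsection{Examples}

\begin{example}
Let $(\fg,\fh)=(\mathfrak{sp}(n,\CC),\mathfrak{gl}(n,\CC))$.
Let $I$ be the annihilator of a holomorphic discrete series representation of $\mathrm{Sp}(n,\RR)$ with lowest $K$-type $F$.
By \cite[Section 5.3]{Ki13}, its $K$-multiplicities outside finitely many hyperplanes are the multiplicities of the diagonal group $\{\pm1\}^n$ in $F$.
By Theorem \ref{thm:compact}, these are the values of the $n_\sigma$.

Now let $\pi$ be any irreducible representation of $\mathrm{Sp}(n,\RR)$ with annihilator $I$; it need not have a highest weight.
Its generic $K$-multiplicities are the same numbers, and it is $K$-multiplicity-free exactly when $F$ is multiplicity-free under $\{\pm1\}^n$.
If $\pi$ is unitary, its restrictions to $\mathrm{U}(p,n-p)$ and to the identity component of $\mathrm{GL}(n,\RR)$ have bounded multiplicities \cite{Ki21}.
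Almost all of their generic multiplicities are sums of these numbers.
\end{example}

\begin{example}
This example shows the role of $V_+$.
Let $H$ be the image of $\mathrm{Sp}(\CC^{2n})\times\mathrm{SO}(3,\CC)$ in the adjoint group of $\mathfrak{sp}(\CC^{2n}\otimes\CC^3)$, with $n\ge2$.
Let $I$ be the annihilator of the oscillator representation, so that $X=(\CC^{2n}\otimes\CC^3)/\{\pm1\}$.
A generic point is a matrix of rank $3$, but the generic closed orbits consist of matrices of rank $2$.
One finds $\fl=\mathfrak{sp}(\CC^{2n-2})\oplus\CC$, $\dim\fa=1$, $V_0=0$, $V_+=\CC^{2n-2}$ and $\cS=\CC$.
So $\cD$ is the Weyl algebra of $\CC^{2n-2}$, and $\cE=\CC$.
The set $\Sigma$ consists of the pairs
\[
\bigl((t,\,n-\tfrac32,\,\dots,\,\tfrac12),\ t\bigr),\qquad t\in\CC .
\]
This is the known correspondence of infinitesimal characters for this dual pair \cite{Ho89,Prz96}.
\end{example}

\end{document}
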